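\documentclass[10pt, letterpaper]{article}
\usepackage{amsmath,amssymb}

\let\n\noindent
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pb}{\overline{p}}
\newcommand{\la}{\lambda}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Overpartitions, odd square factors and Liang's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An overpartition is a partition in which the first occurrence of each part may be overlined. Let $\pb(N)$ be the number of overpartitions of $N$. Liang conjectured that $\pb(3^{2^m\alpha+2^m-1}(24n+r))$ is divisible by $2^{m+6}$ for $r=5,13$ and every $m\geq2$; this was known for $m\leq246$. We prove the conjecture and show that its modulus is best possible for every $m$. It is a special case of a congruence that describes the effect of an arbitrary odd square factor of $N$ on the $N$-th coefficient of any odd power of the theta function. As a further application, $\pb(N)$ is shown to fall infinitely often in every even residue class modulo every power of 2.
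\end{abstract}

\section{Introduction}

Overpartitions were studied systematically by Corteel and Lovejoy \cite{CL}. They are partitions in which the first occurrence of each part may be overlined, and their generating function is
\begin{equation}\label{gen}
\sum_{N\geq0}\pb(N)q^N=\prod_{j\geq1}\frac{1+q^j}{1-q^j}=\frac1{\theta(-q)}\,,\qquad
\theta(q)=\sum_{j\in\Z}q^{j^2}\,.
\end{equation}
The numbers $\pb(N)$ are even for $N\geq1$ and tend to contain high powers of 2. A basic example, due to Fortin, Jacob and Mathieu \cite[Corollary 10]{FJM} and to Hirschhorn and Sellers \cite{HS}, is
\begin{equation}\label{m64}
\pb(8n+7)\equiv0\pmod{64}\qquad(n\geq0)\,.
\end{equation}
The modulus increases when the argument contains a suitable power of 3. Liang conjectured in 2025 (see \cite[Conjecture 1.1]{ST}) that, for all $m\geq2$ and $\alpha,n\geq0$,
\begin{equation}\label{liang}
\pb\bigl(3^{2^m\alpha+2^m-1}(24n+5)\bigr)\equiv
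\pb\bigl(3^{2^m\alpha+2^m-1}(24n+13)\bigr)\equiv0\pmod{2^{m+6}}\,.
\end{equation}
The cases $m=2,4,5$ had been obtained in \cite{YCL}, \cite{Yao} and \cite{XY} respectively, and Liang proved the case $m=3$. Saikia and Talukdar \cite{ST} have just reached $m\leq14$ by a three-term relation and $m\leq246$ by computer algebra. They also show that the modulus is optimal for $m\leq13$.

Our first aim is to prove (\ref{liang}), and its optimality, for all $m$. We shall see that every odd prime behaves like 3 and that the contributions of different primes add up. For $N\equiv7\pmod8$, the exponent of 2 in $\pb(N)$ is at least
\begin{equation}\label{intro}
6+\sum_{p^a\|N,\ a\equiv3\ (4)}\bigl(\min\{v(p+1),4\}+v(a+1)-2\bigr)\,,
\end{equation}
where $v$ is the 2-adic valuation. These results are in section 4, together with the proof of a related conjecture of \cite{ST}.

Let us indicate where the difficulty lies. Multiplication of the argument by $p^2$ is governed by a Hecke operator $T_p$. The series (\ref{gen}) is not an eigenform, but it is one modulo $2^{12}$. Congruences of this kind were obtained by Garvan and Morrow \cite{GM}, following Atkin, by passing to another cusp; see also \cite{SG}. However, a congruence to a fixed modulus cannot give (\ref{liang}) for large $m$. We need to control $T_p$ on a whole module of infinite rank that contains the series. In section 2 we find a module on which $T_p$ is a scalar modulo 16. Integrality at two cusps makes the matrix of $T_p$ diagonal modulo 16, and a symmetry then forces the diagonal entries to agree.

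This argument applies to $\theta^k$ for every odd integer $k$, of either sign. For $k=3,5,7$ there are classical formulas of Hurwitz type, which express the number of representations of $nf^2$ as a sum of $k$ squares through that of $n$. In section 3 we prove that these formulas persist for all odd $k$ as congruences, with a modulus that grows with the exponents in $f$. This is our main theorem, and (\ref{intro}) follows from it.

Our last application concerns nonzero residues. Newman \cite{New} conjectured that the ordinary partition function takes every value infinitely often modulo every integer. This is now known for moduli prime to 6 \cite{Choi}. For powers of 2, the analogue for partitions into distinct parts was proved in \cite{OP}. Almost all values of $\pb$ vanish modulo any given power of 2 \cite{Kim}. Nevertheless, we show in section 5 that every even residue is taken infinitely often, on one of four explicit geometric sequences.

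\section{Basic properties of the Hecke operators on powers of $\theta$}

Throughout, $k$ is an odd integer, $\kappa=(k-1)/2$, $p$ is an odd prime and $R$ is the ring of rational numbers with odd denominator. Congruences between numbers are understood in $R$.

\medskip
\n{\bf Definition 1.} The integers $r_k(n)$ are given by $\theta^k=\sum_{n\geq0}r_k(n)q^n$.

\medskip
For $k>0$ they count representations as sums of $k$ squares. By (\ref{gen}), $\pb(n)=(-1)^nr_{-1}(n)$.

\medskip
\n{\bf Definition 2.} Set
\[
b=p^{k-2}\,,\qquad t=1+b\,,\qquad \epsilon(n)=\Bigl(\frac{(-1)^\kappa n}{p}\Bigr)p^{\kappa-1}\,.
\]
The operator $T_p$ acts on power series by
\begin{equation}\label{hecke}
T_p\sum_{n\geq0}c(n)q^n=\sum_{n\geq0}\bigl(c(p^2n)+\epsilon(n)c(n)+b\,c(n/p^2)\bigr)q^n\,,
\end{equation}
with $c(x)=0$ if $x\notin\Z$.

\medskip
This is the Hecke operator of index $p^2$ and weight $k/2$. It preserves $R[[q]]$, commutes with $q\to-q$ and multiplies constant terms by $t$.

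We also need the classical functions
\[
\theta_2=\sum_{j\in\Z}q^{(j+1/2)^2}\,,\qquad
\la=\frac{\theta_2^4}{\theta^4}=16q-128q^2+\cdots\,,\qquad \mu=\la(1-\la)\,.
\]
Both $\la/16$ and $\mu/16$ lie in $q+q^2\Z[[q]]$. For $\phi\in\Q[\la]$, we write
\[
\cT\phi=\theta^{-k}\,T_p(\theta^k\phi)\,.
\]

\n{\bf Lemma 3.} Let $\phi\in\Q[\la]$.
\begin{enumerate}
\item[(i)] $\cT\phi$ is again a polynomial in $\Q[\la]$. For $k=-1$, its degree is at most $p^2\deg\phi+(p^2-1)/4$.
\item[(ii)] If the $q$-expansion of $\phi(1/\la)$ has coefficients in $R$, so has that of $(\cT\phi)(1/\la)$.
\item[(iii)] $\cT$ commutes with the substitution $\la\to1-\la$.
\end{enumerate}

This is the only place where modular transformations are used, and the proof is given in the appendix. Comparing constant terms, we also have
\begin{equation}\label{const}
(\cT\phi)(0)=t\,\phi(0)\,.
\end{equation}

We shall repeatedly use the following observation. Let $y=\pm q^d+\cdots$ be a Laurent series with integer coefficients and $d\neq0$. Then a polynomial in $y$ has its $q$-coefficients in $R$ if and only if it belongs to $R[y]$. This is seen by removing the lowest power of $q$ one step at a time. The observation applies to
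\[
\la/16\,,\qquad \mu/16\,,\qquad 16/\la\,,\qquad 256(\la-1)/\la^2\,.
\]
The last two series are the images of $16\la$ and $256\mu$ under $\la\to1/\la$.

\medskip
\n{\bf Theorem 4.} For every $\phi\in R[\la]$, we have $\cT\phi-t\phi\in16R[\la]$.

\medskip
\n{\it Proof.} Write $\cT\la^i=\sum_jL_{ij}\la^j$. Since $\cT$ preserves integrality of $q$-expansions, it maps $R[\la/16]$ into itself, so that $L_{ij}\in16^{i-j}R$. By Lemma 3(ii) it also maps $R[16\la]$ into itself, so that $L_{ij}\in16^{j-i}R$. Therefore $L_{ij}\in16^{|i-j|}R$ and
\[
\cT\la^i-L_{ii}\la^i\in16R[\la]\,.
\]
Lemma 3(iii) turns this into
\[
\cT(1-\la)^i-L_{ii}(1-\la)^i\in16R[\la]\,.
\]
Setting $\la=0$ and using (\ref{const}), we find $L_{ii}\equiv t\pmod{16}$ for all $i$.

\medskip
\n{\bf Corollary 5.} We have $\cT\mu^i=\sum_jM_{ij}\mu^j$, with
\begin{equation}\label{Mij}
M_{ij}\in16^{i-j}R\quad(j<i)\,,\qquad M_{ii}\in t+16R\,,\qquad M_{ij}\in256^{j-i}R\quad(j>i)\,.
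\end{equation}
Moreover, the operator $Y_p=(T_p-t)/16$ maps
\[
\cM=\theta^kR[16\mu]\qquad\hbox{into}\qquad\cN=16\mu\,\cM\,,
\]
and $\cN\subset\cM\cap2^8R[[q]]$.

\medskip
\n{\it Proof.} The polynomials fixed by $\la\to1-\la$ are the polynomials in $\mu$, so $\cT$ preserves $\Q[\mu]$. As in the previous proof, it then preserves both $R[\mu/16]$ and $R[256\mu]$. This gives (\ref{Mij}) for $j\neq i$. In particular $\cT\mu^i-M_{ii}\mu^i\in16R[\la]$, and Theorem 4 gives the assertion on $M_{ii}$.

In the basis $(16\mu)^i$, the entries of $\cT$ are $16^{i-j}M_{ij}$. By (\ref{Mij}) they are divisible by 16 for $j\neq i$. Hence $(\cT-t)/16$ preserves $R[16\mu]$, and by (\ref{const}) its values have no constant term. Finally, $16\mu\in2^8\Z[[q]]$.

\medskip
Note that $\cM$ and $\cN$ do not depend on $p$. As an illustration, take $k=-1$ and $p=3$. The polynomial $\cT1$ has degree at most one in $\mu$, and the values $\pb(1)=2$, $\pb(9)=154$ yield
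\[
27\,\cT1=28-256\mu\,.
\]

\n{\bf Remark 6.} Applied to the single element $\theta^k$, Corollary 5 gives $T_p\theta^k\equiv t\theta^k$ modulo $2^{12}$, a congruence of the type found in \cite{GM,SG}. Theorem 4 is in the spirit of Hatada's congruences for Hecke eigenvalues of level one \cite{Hat}. Bases made of rescaled powers of a modular function are familiar from the theory of overconvergent 2-adic forms, as in \cite{BC}.

\section{Hurwitz-type congruences for powers of $\theta$}

We now iterate $T_p$. Introduce the polynomials
\[
P_{-1}=0\,,\qquad P_0=1\,,\qquad P_{e+1}(X)=XP_e(X)-bP_{e-1}(X)\,.
\]
Their values at $X=t$ are $s_e=1+b+\cdots+b^e$, with $s_{-1}=0$. For $e$ even, $s_e$ is a unit of $R$. For $e$ odd,
\begin{equation}\label{vs}
v(s_e)=v(p+1)+v(e+1)-1\,.
\end{equation}
Indeed, $s_e=(1+b)(1+b^2+\cdots+b^{e-1})$. The first factor has valuation $v(p+1)$ because $k-2$ is odd. The second is a geometric sum of $(e+1)/2$ terms with ratio $b^2\equiv1\pmod8$, so its valuation is $v(e+1)-1$.

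\medskip
\n{\bf Lemma 7.} Suppose that $p^2\nmid n$ and let $Q_e=P_e-\epsilon(n)P_{e-1}$. For every power series $F$ and every $e\geq0$,
\[
[q^{p^{2e}n}]\,F=[q^n]\,Q_e(T_p)F\,.
\]

\n{\it Proof.} The case $e=0$ is trivial and the case $e=1$ is (\ref{hecke}). For $e\geq1$, (\ref{hecke}) gives
\[
[q^{p^{2e+2}n}]\,F=[q^{p^{2e}n}]\,T_pF-b\,[q^{p^{2e-2}n}]\,F\,.
\]
Since $Q_{e+1}=XQ_e-bQ_{e-1}$, the result follows by induction.

\medskip
The divisibility properties of $P_e$ are best seen in matrix form. With $Y$ an indeterminate, set
\[
X=t+16Y\,,\qquad A=\begin{pmatrix}X&-b\\1&0\end{pmatrix},\qquad
A_0=\begin{pmatrix}t&-b\\1&0\end{pmatrix}.
\]
The first column of $A^e$ consists of $P_e(X)$ and $P_{e-1}(X)$. Clearly $A^e\equiv A_0^e$ modulo $16Y$ for all $e$, congruences being taken entrywise in $R[Y]$.

\medskip
\n{\bf Lemma 8.} If $d$ is a positive even integer and $h=v(d)$, then
\[
A^d\equiv I\pmod{2^h}\,,\qquad A^d\equiv A_0^d\pmod{2^{h+3}Y}\,.
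\]

\n{\it Proof.} As $t$ is even and $b$ is odd, $A^2=XA-bI\equiv I\pmod2$, and similarly for $A_0$. This settles the case $h=1$. If $U=I+2U'$ and $V=I+2V'$, then
\[
U^2-V^2=2\bigl[(U-V)+(U-V)U'+V'(U-V)\bigr]\,.
\]
Each squaring thus gains a factor 2. We apply this $h-1$ times, starting from $U=A^{d'}$ with $d'=d/2^{h-1}$, and from $V=I$ or $V=A_0^{d'}$.

\medskip
\n{\bf Definition 9.} Write the positive integer $N$ as $N=nf^2$, where $f$ is odd and $n$ is not divisible by the square of any odd prime. Put
\[
C_k(N)=\prod_{p^e\|f}\bigl(s_e-\epsilon(n)s_{e-1}\bigr)\,,
\]
each factor being formed with its own prime $p$. An odd prime $p$ is called {\it active} if its exponent $a_p$ in $N$ satisfies $a_p\equiv3\pmod4$. For an active prime, set
\[
w_p=\min\{v(p+1),4\}\,,\qquad \nu_p=w_p+v(a_p+1)-2\,,
\]
and for any other prime set $w_p=\nu_p=0$. Finally, let
\[
\nu(N)=\sum_p\nu_p\,,\qquad w(N)=\max_pw_p\leq4\,.
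\]

The product $C_k(N)$ is the factor that occurs in Hurwitz's formulas and in Cohen's Eisenstein series \cite{Coh}.

\medskip
\n{\bf Theorem 10.} For every odd integer $k$ and every $N\geq1$,
\begin{equation}\label{main}
r_k(N)\equiv C_k(N)\,r_k(n)\pmod{2^{\nu(N)+12-w(N)}}\,.
\end{equation}
Furthermore,
\begin{equation}\label{vC}
v(C_k(N))=\sum_{p\ {\rm active}}\bigl(v(p+1)+v(a_p+1)-2\bigr)\geq\nu(N)\,.
\end{equation}

\n{\it Proof.} For $p^e\|f$, write $Q^{(p)}=P_e-\epsilon(n)P_{e-1}$ and $C^{(p)}=Q^{(p)}(t)$. We proceed in three steps.

\smallskip
\n{\bf 1}: We evaluate $v(C^{(p)})$. If $p\nmid n$, then $\epsilon(n)$ is a unit and $C^{(p)}\equiv(e+1)+e\equiv1\pmod2$. If $p\mid n$, then $\epsilon(n)=0$, $C^{(p)}=s_e$ and $a_p=2e+1$. In that case $p$ is active exactly when $e$ is odd, and $v(e+1)=v(a_p+1)-1$. Hence (\ref{vs}) gives (\ref{vC}). It also shows that $2^{\nu_p}$ divides $C^{(p)}$ for each $p$.

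\smallskip
\n{\bf 2}: We claim that, in $R[Y]$,
\begin{equation}\label{local}
Q^{(p)}(t+16Y)\equiv C^{(p)}\pmod{2^{\nu_p+4-w_p}Y}\,.
\end{equation}
If $p$ is not active, the modulus is $16Y$ and there is nothing to prove. If $p$ is active, $Q^{(p)}=P_e$ is the lower left entry of $A^{e+1}$. Since $\nu_p+4-w_p=v(e+1)+3$, the claim is then contained in Lemma 8.

We substitute $Y_p$ for $Y$ in (\ref{local}). By Corollary 5, the operator $2^{-\nu_p}Q^{(p)}(T_p)$ preserves $\cM$, and
\begin{equation}\label{step}
2^{-\nu_p}Q^{(p)}(T_p)F\in2^{-\nu_p}C^{(p)}F+2^{4-w(N)}\cN\qquad(F\in\cM)\,.
\end{equation}

\n{\bf 3}: We remove the primes of $f$ one after the other by Lemma 7. This is legitimate because $\epsilon(n)$ is unchanged when $n$ is multiplied by a square prime to $p$. We obtain
\[
r_k(N)=[q^n]\,\prod_{p\mid f}Q^{(p)}(T_p)\,\theta^k\,.
\]
By repeated use of (\ref{step}), the series on the right belongs to
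\[
C_k(N)\,\theta^k+2^{\nu(N)+4-w(N)}\cN\,.
\]
As $\cN\subset2^8R[[q]]$, this proves (\ref{main}).

\medskip
\n{\bf Corollary 11.} Suppose that no active prime is congruent to $-1$ modulo 32 and that $v(r_k(n))<12-w(N)$. Then
\[
v(r_k(N))=v(r_k(n))+\nu(N)\,.
\]

\n{\it Proof.} Equality holds in (\ref{vC}). The right side of (\ref{main}) therefore has valuation $v(r_k(n))+\nu(N)$, which is less than that of the modulus.

\medskip
For example, take $k=-1$ and $N=27$. Here $n=3$, $C_{-1}(27)=28/27$ and $\nu=w=2$. With $\pb(3)=8$ and $\pb(27)=53408=2^5\cdot1669$, we indeed have
\[
27\cdot53408-28\cdot8=2^{12}\cdot352\,.
\]
For sums of squares, the value $r_k(3)=8\binom k3$ gives
\[
v(r_k(3^a))=3+v(a+1)\qquad\hbox{whenever}\qquad k\equiv a\equiv3\pmod4\,.
\]

\n{\bf Remark 12.} Theorem 10 compares $N$ with $n$ and says nothing about $r_k(n)$ itself. Outside the hypotheses of Corollary 11 it may give only a lower bound for $v(r_k(N))$, and we do not claim that this bound is then sharp.

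\section{Ramanujan-type congruences for overpartitions}

From now on $k=-1$. Since $N$ and $n$ have the same parity, Theorem 10 and Corollary 11 hold with $\pb$ in place of $r_{-1}$.

\medskip
\n{\bf Theorem 13.} If $N\equiv7\pmod8$, then $\pb(N)\equiv0\pmod{2^{6+\nu(N)}}$.

\medskip
\n{\it Proof.} As $f^2\equiv1\pmod8$, we have $n\equiv7\pmod8$, so that 64 divides $\pb(n)$ by (\ref{m64}). The result follows from (\ref{main}) and (\ref{vC}), because $12-w(N)\geq8$.

\medskip
\n{\bf Corollary 14.} Liang's congruences (\ref{liang}) hold for all $m\geq2$ and $\alpha,n\geq0$. For no $m$ can the modulus be replaced by $2^{m+7}$ in either of them.

\medskip
\n{\it Proof.} Let $a=2^m(\alpha+1)-1$ and $N=3^a(24n+r)$, with $r=5$ or 13. Then $N\equiv3\cdot5\equiv7\pmod8$ and the exponent of 3 in $N$ is $a\equiv3\pmod4$. Thus 3 is active and
\[
\nu(N)\geq\nu_3=v(a+1)\geq m\,.
\]
Theorem 13 now gives (\ref{liang}). For the optimality, we use
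\[
\pb(15)=64\cdot23\,,\qquad\pb(39)=64\cdot15757\,.
\]
By Corollary 11, $v(\pb(3^ar))=6+v(a+1)$ for both values of $r$. This equals $m+6$ when $\alpha=0$.

\medskip
Every odd prime yields a family of the same kind. With $a=2^m\alpha+2^m-1$ and $m\geq2$, the next two read
\begin{align*}
\pb\bigl(5^a(8n+3)\bigr)&\equiv0\pmod{2^{m+5}}\qquad\hbox{if}\quad5\nmid8n+3\,,\\
\pb\bigl(7^a(8n+1)\bigr)&\equiv0\pmod{2^{m+7}}\qquad\hbox{if}\quad7\nmid8n+1\,.
\end{align*}
Both moduli are optimal, by Corollary 11 and the values of $\pb(15)$ and $\pb(7)=64$. Several primes can also be used at once. For instance, if $a\equiv a'\equiv3\pmod4$, then
\[
v\bigl(\pb(3^a5^{a'})\bigr)=5+v(a+1)+v(a'+1)\,.
\]

Saikia and Talukdar proposed to reach (\ref{liang}) through a family of identities, which they left open as \cite[Conjecture 5.1]{ST}. These also follow from section 2. To state them, let
\[
H=2^{12}q\prod_{j\geq1}(1+q^j)^{24}\,,\qquad B_i=\frac{H^i}{\theta(-q)}\,,\qquad
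U\sum_nc(n)q^n=\sum_nc(3n)q^n\,.
\]

\n{\bf Proposition 15.} For every $i\geq1$ there are integers $n_{ij}$ such that
\[
27\,U^3B_i-28\,UB_i+B_i(q^3)=\sum_{j=1}^{9i+1}n_{ij}\,UB_j\,,
\]
with $v(n_{ij})\geq12(i-j)$ for $j<i$ and $v(n_{ii})\geq4$.

\medskip
The conjecture asks for the same statement with $v(n_{ii})\geq2$.

\medskip
\n{\it Proof.} The classical product $\mu=16q\prod_{j\geq1}(1+q^{2j-1})^{-24}$ gives $H(-q)=-256\mu$. Since $T_3$ commutes with $q\to-q$ and $t=28/27$, we have
\[
(27T_3-28)B_i=\sum_jn_{ij}B_j\,,\qquad n_{ij}=27(-256)^{i-j}(M_{ij}-t\delta_{ij})\,.
\]
Only $1\leq j\leq9i+1$ occurs, by (\ref{const}) and Lemma 3(i). By (\ref{Mij}), the $n_{ij}$ lie in $R$ and have the stated valuations. They also lie in $\Z[1/2]$, because the left side has integer coefficients and $2^{-12j}B_j\in q^j+q^{j+1}\Z[[q]]$. Hence they are integers. It remains to apply $U$, which annihilates the middle term of (\ref{hecke}).

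\section{Overpartition numbers with prescribed residue}

Lemma 8 also controls the differences between values of $\pb$ along a geometric sequence. The prime 5 is well suited for this purpose. We start from
\[
\pb(5)=24\,,\qquad\pb(1)=2\,,\qquad\pb(2)=4\,,\qquad\pb(4)=14\,,
\]
which represent the four even classes modulo 8.

\medskip
\n{\bf Theorem 16.} For $n\in\{1,2,4,5\}$, $e\geq0$ and $d\geq1$,
\[
v\bigl(\pb(25^{e+d}n)-\pb(25^en)\bigr)=3+v(d)\,.
\]

\n{\it Proof.} Take $p=5$ and let $h=v(d)$. Consider
\[
(A^{e+d}-A^e)-(A_0^{e+d}-A_0^e)=(A^e-A_0^e)(A^d-I)+A_0^e(A^d-A_0^d)\,.
\]
This matrix is divisible by $2^{h+3}Y$. For $d$ even this follows from Lemma 8, and for $d$ odd it is even divisible by $16Y$. We read off its first column and use Lemma 7 and Corollary 5. Since
\[
Q_{e+d}(t)-Q_e(t)=b^e(b-\epsilon(n))\,s_{d-1}\,,
\]
we get
\[
\pb(25^{e+d}n)-\pb(25^en)\equiv b^e(b-\epsilon(n))\,s_{d-1}\,\pb(n)\pmod{2^{h+11}}\,.
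\]
Here $v(s_{d-1})=h$, by (\ref{vs}) if $d$ is even and trivially otherwise. Next,
\[
b-\epsilon(n)=5^{-3}\Bigl(1-5\Bigl(\frac{-n}5\Bigr)\Bigr)
\]
has valuation $2,1,2,0$ for $n=1,2,4,5$, while $\pb(n)$ has valuation $1,2,1,3$. In all four cases the right side of the congruence has valuation $h+3$, which is less than $h+11$.

\medskip
\n{\bf Corollary 17.} Let $j\geq3$ and let $c$ be even. Choose $n=5,1,2,4$ according as $c\equiv0,2,4,6\pmod8$. Then the integers $e\geq0$ with
\[
\pb(25^en)\equiv c\pmod{2^j}
\]
form exactly one residue class modulo $2^{j-3}$. In particular, $\pb$ takes every even value modulo $2^j$ infinitely often.

\medskip
\n{\it Proof.} By Theorem 16, the map $e\mapsto(\pb(25^en)-\pb(n))/8$ induces a well-defined injection of $\Z/2^{j-3}\Z$ into itself. It is therefore a bijection.

\medskip
For instance, $\pb(1)=2$ and $\pb(25)=31066\equiv10\pmod{16}$ account for the two classes modulo 16 that are congruent to 2 modulo 8.

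\appendix

\section{Proof of Lemma 3}

Put $q=e^{\pi i\tau}$ and regard $\theta$, $\theta_2$ and $\la$ as functions of $\tau$. We use the following classical facts (see \cite{BB}). The function $\la$ identifies the compactified modular curve of $\Gamma(2)$ with the Riemann sphere, and sends the cusps $\infty,0,1$ to $0,1,\infty$. The function $\theta^8$ is a modular form of weight 4 on $\Gamma(2)$. With $S=\mat0{-1}10$ and $W=\mat1011$, one has
\begin{equation}\label{class}
\la(S\tau)=1-\la(\tau)\,,\qquad\la(W\tau)=1/\la(\tau)\,,\qquad
\theta^8|_4S=\theta^8\,,\qquad\theta^8|_4W=\theta_2^8\,.
\end{equation}

Let $\Gamma'$ consist of the matrices of $\Gamma(2)$ whose upper right entry is divisible by $p^2$, and let $u(\tau)=\theta(\tau/p^2)/\theta(\tau)$. In the variable $\tau=2z$, Shimura's description of the Hecke operator \cite[\S1 and Theorem 1.7]{Shi} says that $u$ is invariant under $\Gamma'$ and that
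\begin{equation}\label{trace}
\cT\phi=p^{-2}\sum_{\gamma\in\Gamma'\backslash\Gamma(2)}u(\gamma\tau)^k\,\phi\bigl(\la((\gamma\tau)/p^2)\bigr)\,.
\end{equation}
This identity is insensitive to the sign of $k$ and to poles at the cusps. Indeed, his evaluation of the cosets is a computation of the functions $u(\gamma\tau)$, which do not involve $k$ or $\phi$. For $F=\theta^k\phi$, it shows that $p^2\theta^k$ times the right side of (\ref{trace}) is
\[
\sum_{h=0}^{p^2-1}F\Bigl(\frac{\tau+2h}{p^2}\Bigr)
+\sum_{h=1}^{p-1}\Bigl(\varepsilon_p^{-1}\Bigl(\frac hp\Bigr)\sqrt p\Bigr)^kF\Bigl(\tau+\frac{2h}p\Bigr)
+p^kF(p^2\tau)\,,
\]
where $\varepsilon_p=1$ or $i$ according as $p\equiv1$ or $3\pmod4$. The quadratic Gauss sum reduces this to $p^2T_pF$.

By (\ref{trace}), $\cT\phi$ is a holomorphic function of $\tau$, invariant under $\Gamma(2)$. We now expand it at the cusp $\sigma\infty$, for $\sigma=I,S,W$. Let $\vartheta=\theta,\theta,\theta_2$ in these three cases, so that $\theta^8|_4\sigma=\vartheta^8$.

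Fix $\gamma\in\Gamma(2)$ and put $\rho=\mat100{p^2}\gamma$. The matrix $\sigma^{-1}\rho\sigma$ has determinant $p^2$ and is congruent to $I$ modulo 2. Write it as $\delta\beta$, with $\delta\in SL_2(\Z)$ and
\[
\beta=\begin{pmatrix}a&h\\0&d\end{pmatrix},\qquad ad=p^2\,,\quad a,d>0\,.
\]
Since $d$ is odd, we can arrange that $h$ is even, and then $\delta\in\Gamma(2)$. Thus $\rho\sigma=\delta'\sigma\beta$ with $\delta'=\sigma\delta\sigma^{-1}\in\Gamma(2)$. It follows that $\la(\rho\sigma\tau)=\la(\sigma\beta\tau)$. If $J$ denotes the usual automorphy factor, then
\[
p^2J(\gamma\sigma,\tau)=J(\rho\sigma,\tau)=d\,J(\delta'\sigma,\beta\tau)\,,
\]
and hence
\[
u(\gamma\sigma\tau)^8=\frac{J(\delta'\sigma,\beta\tau)^4\,\vartheta(\beta\tau)^8}{J(\gamma\sigma,\tau)^4\,\vartheta(\tau)^8}
=a^4\,\frac{\vartheta(\beta\tau)^8}{\vartheta(\tau)^8}\,.
\]
Therefore the value of $\cT\phi$ at $\sigma\tau$ is a finite sum of terms
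\begin{equation}\label{term}
p^{-2}\Bigl(\zeta\sqrt a\,\frac{\vartheta(\beta\tau)}{\vartheta(\tau)}\Bigr)^k\phi\bigl(\la(\sigma\beta\tau)\bigr)\,,\qquad\zeta^8=1\,.
\end{equation}
The substitution $\tau\to\beta\tau$ sends a rational power $q^s$ to a root of unity times $q^{sa/d}$.

For $\sigma=I$ and $\sigma=S$, the terms (\ref{term}) are bounded as $q\to0$. For $\sigma=W$ they have poles of finite order. So $\cT\phi$ is a polynomial in $\la$, and its coefficients are rational by (\ref{hecke}). If $k=-1$ and $\sigma=W$, the order of the pole of (\ref{term}) is $(a/d)(\deg\phi+1/4)-1/4$, where $a/d\leq p^2$. This proves (i).

For (ii), take $\sigma=W$ and recall that $\theta_2=2q^{1/4}(1+q^2+q^6+\cdots)$. The factor 2 cancels in $\theta_2(\beta\tau)/\theta_2(\tau)$. This quotient and its inverse are thus series in a fractional power of $q$ whose coefficients are algebraic integers. Under the hypothesis of (ii), all the coefficients of (\ref{term}) are consequently integral over $R$. The sum of these terms is $(\cT\phi)(1/\la)$, whose coefficients are rational by (i). They therefore belong to $R$.

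For (iii), choose $g\in SL_2(\Z)$ with $g\equiv S\pmod2$ and $g\equiv I\pmod{p^2}$. This matrix normalizes both $\Gamma(2)$ and $\Gamma'$. We have $(g\tau)/p^2=g'(\tau/p^2)$, where $g'\in SL_2(\Z)$ is also congruent to $S$ modulo 2 and $J(g',\tau/p^2)=J(g,\tau)$. By (\ref{class}), $u(g\tau)^8=u(\tau)^8$. Hence $u(g\tau)=\xi u(\tau)$, for a root of unity $\xi$ that is independent of $k$ and $\phi$.

Write $\phi^*(\la)=\phi(1-\la)$. In (\ref{trace}), replace $\tau$ by $g\tau$ and the representatives $\gamma$ by $g\gamma g^{-1}$. This gives
\[
(\cT\phi)^*=\xi^k\,\cT(\phi^*)\,.
\]
For $k=1$ and $\phi=1$, (\ref{hecke}) shows directly that $\cT1=1+p^{-1}$, a nonzero constant. Thus $\xi=1$, which proves (iii).

\begin{thebibliography}{99}

\bibitem{BB}
J.M. Borwein and P.B. Borwein, {\it Pi and the AGM}, Wiley (1987).

\bibitem{BC}
K. Buzzard and F. Calegari, {\it Slopes of overconvergent 2-adic modular forms}, Compos. Math. {\bf 141} (2005) 591--604.

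\bibitem{Choi}
D. Choi, {\it Newman's conjecture for the partition function modulo positive integers relatively prime to 6}, arXiv:2612.33236.

\bibitem{Coh}
H. Cohen, {\it Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. {\bf 217} (1975) 271--285.

\bibitem{CL}
S. Corteel and J. Lovejoy, {\it Overpartitions}, Trans. Amer. Math. Soc. {\bf 356} (2004) 1623--1635.

\bibitem{FJM}
J.-F. Fortin, P. Jacob and P. Mathieu, {\it Jagged partitions}, Ramanujan J. {\bf 10} (2005) 215--235.

\bibitem{GM}
F. Garvan and C. Morrow, {\it Multiplicative congruences for Andrews's even parts below odd parts function and related infinite products} (2026).

\bibitem{Hat}
K. Hatada, {\it Eigenvalues of Hecke operators on $SL(2,\Z)$}, Math. Ann. {\bf 239} (1979) 75--96.

\bibitem{HS}
M.D. Hirschhorn and J.A. Sellers, {\it Arithmetic relations for overpartitions}, J. Combin. Math. Combin. Comput. {\bf 53} (2005) 65--73.

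\bibitem{Kim}
Kim, {\it 2-adic divisibility of half-integral weight modular forms and Mahlburg's conjecture}, arXiv:2612.38939.

\bibitem{New}
M. Newman, {\it Periodicity modulo $m$ and divisibility properties of the partition function}, Trans. Amer. Math. Soc. {\bf 97} (1960) 225--236.

\bibitem{OP}
K. Ono and D. Penniston, {\it The 2-adic behavior of the number of partitions into distinct parts}, J. Combin. Theory Ser. A {\bf 92} (2000) 138--157.

\bibitem{ST}
M.P. Saikia and P. Talukdar, {\it On a conjecture of Liang on congruences for overpartitions modulo powers of 2}, arXiv:2612.50577.

\bibitem{Shi}
G. Shimura, {\it On modular forms of half integral weight}, Ann. of Math. {\bf 97} (1973) 440--481.

\bibitem{SG}
Z. Shomanov and F. Garvan, {\it An infinite family of overpartition congruences mod powers of 2}, preprint (2025).

\bibitem{XY}
F. Xue and O.X.M. Yao, {\it Explicit congruences modulo 2048 for overpartitions}, Ramanujan J. {\bf 54} (2021) 63--77.

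\bibitem{YCL}
X. Yang, S.-P. Cui and B.L.S. Lin, {\it Overpartition function modulo powers of 2}, Ramanujan J. {\bf 44} (2017) 89--104.

\bibitem{Yao}
O.X.M. Yao, {\it Congruences modulo 64 and 1024 for overpartitions}, Ramanujan J. {\bf 46} (2018) 1--18.

\end{thebibliography}
\end{document}
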